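\documentclass[floatfix,12pt,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{PV criticality of the exact charged rotating BTZ black hole\\
with higher order quantum and GUP corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when the charged rotating black hole of $(2+1)$-dimensional Einstein-Maxwell theory has a $P$-$V$ critical point. We first prove that it has none classically, for any charge, spin and pressure, and that the same holds in a large class of nonlinear electrodynamics. We then take the corrected entropy $S_0-\frac{\alpha}{2}\ln(S_0T_H^2)+\beta/S_0$, with the temperature fixed by the first law. For the Achucarro-Ortiz metric used in earlier studies, which does not solve the source-free Maxwell equations, we prove that there is no critical point for any $\alpha,\beta\geq0$. For the exact solution the conclusion is reversed: black holes whose horizon rotates in the sense of their angular momentum have Van der Waals critical points if and only if $\alpha>0$ or $\beta>0$. For $\alpha>0$ these occur at arbitrarily large entropy, and we find the critical values in that limit. Finally, we show that the second order GUP correction never produces criticality, while the resummed one does.
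\end{abstract}

\maketitle

\section{Introduction}

The Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} is the standard testing ground for black hole thermodynamics in three dimensions. Two different geometries are used as its charged rotating version. The first simply adds the charge and spin terms in the metric function. Following Ref.~\cite{POS}, we call it the Achucarro-Ortiz (AO) black hole \cite{AO}. When both the charge $Q$ and the spin $J$ are nonzero it does not solve the source-free Maxwell equations \cite{Garcia}, and must be supported by a current \cite{Hale}. The second is the exact Einstein-Maxwell solution, which Cl\'ement \cite{Clement} and Mart\'inez, Teitelboim and Zanelli \cite{MTZ} obtained by boosting the static one.

If the cosmological constant is read as a pressure, charged AdS black holes in four dimensions behave like a Van der Waals fluid \cite{KM}. Gunasekaran, Kubiz\v{n}\'ak and Mann \cite{GKM} showed that the BTZ black hole has no such behavior when $J=0$ or $Q=0$, and stated the expectation that the same is true in general. Recently, Hull \cite{Hull} excluded critical points for static black holes in nonlinear electrodynamics and left the rotating case open. Critical points are known in other three-dimensional models, such as a smeared charge \cite{GNS} and the braneworld quantum BTZ black hole \cite{EFW,MPR}.

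On the other hand, thermal fluctuations add to the entropy a logarithmic term \cite{DMB} and a term inverse in the area \cite{More}, with coefficients $\alpha$ and $\beta$. Their effect on the uncharged rotating black hole was studied graphically in Ref.~\cite{PK}, where a critical point was reported. Pourhassan, \"Ovg\"un and Sakall{\i} \cite{POS} applied these corrections, and those of a generalized uncertainty principle (GUP), to the AO black hole. From plots at $\alpha=\beta=1$ they concluded that there is neither Van der Waals behavior nor a critical point. These plots keep the Hawking temperature, so that the first law fails. For $Q=0$ the same authors also derived, by tunneling, the temperature that restores it.

Our goal is to decide the question analytically, using this last temperature for all $Q$. For the exact solution without corrections, we prove the expectation of Ref.~\cite{GKM} and answer the rotating question of Ref.~\cite{Hull} for theories with convex energy density. For the AO metric, we prove the absence of criticality for all $\alpha,\beta\geq0$ and all values of charge, spin and pressure. Our main result is that this absence is a property of the AO metric only. The exact solution has Van der Waals critical points on its ordinary (co-rotating) branch precisely when $\alpha>0$ or $\beta>0$, which includes $\alpha=\beta=1$.

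The paper is arranged as follows. In section II, we set up the thermodynamics of both geometries and treat entropies that depend only on the horizon size. In section III, we study the higher order quantum corrections. Section IV deals with the GUP corrections. In section V, we summarize the results and state their limits.

\section{Achucarro-Ortiz black hole and the exact solution}

We use the units $8G=1$ and $\Lambda=-1/l^2$, so that the pressure is $P=1/(\pi l^2)$. Its normalization plays no role. Throughout, $2\pi r$ is the length of the event horizon, and
\begin{equation}
S_0=4\pi r,\qquad \theta=2\pi T_H,\qquad q^2=\frac{\pi}{4}Q^2,
\end{equation}
where $T_H>0$ is the Hawking temperature and $Q$ is normalized as in Ref.~\cite{POS}. By symmetry we take $q,J\geq0$. The AO black hole has
\begin{equation}\label{AO}
M=\frac{r^2}{l^2}+\frac{J^2}{4r^2}-2q^2\ln\frac{r}{l},\qquad
\theta=\frac{r}{l^2}-\frac{q^2}{r}-\frac{J^2}{4r^3}.
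\end{equation}

The exact solution is built from the static metric $-f d\tilde t^{\,2}+d\rho^2/f+\rho^2d\tilde\phi^2$. We allow any electrodynamics that does not depend on $l$. The Gauss law fixes the electric displacement, $D=\tilde q/\rho$, and the Einstein equations give $df/d\rho=2\rho\,[\,l^{-2}-u(D)]$, where $u/\pi$ is the energy density of the field. We assume that $u$ is smooth for $D>0$ and that
\begin{equation}\label{u}
u_D\geq0,\qquad u_{DD}\geq0,\qquad u=cD^2+O(D^{2+\delta})\quad(D\to0),
\end{equation}
with $c\geq0$ and $\delta>0$. Here subscripts denote derivatives. The electric field is proportional to $u_D$, so the first two conditions say that it points along $D$ and grows with it. Maxwell theory is $u=D^2$. Born-Infeld ($c=1$) and conformal ($c=0$) electrodynamics are also included. Then $f=m(\rho,\tilde q)-\tilde M$, where
\begin{equation}\label{m}
m(r,q)=\frac{r^2}{l^2}-2cq^2\ln\frac{r}{l}+2\int_r^\infty\Big[u\Big(\frac{q}{\rho}\Big)-\frac{cq^2}{\rho^2}\Big]\rho\,d\rho .
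\end{equation}
A prime will denote $d/dr$, and we write
\begin{equation}
k=cq^2,\qquad W=\frac{1}{l^2}-u\Big(\frac qr\Big),\qquad \tau=\frac{m'}{2}=rW .
\end{equation}

Rotation is introduced by the boost
\begin{equation}
\tilde t=\frac{t-vl\phi}{\sqrt w},\qquad \tilde\phi=\frac{\phi-vt/l}{\sqrt w},\qquad w=1-v^2,
\end{equation}
after which $\phi$ is given the period $2\pi$ \cite{MTZ,Hale}. The charges are given by Eqs.~(81)--(83) of Ref.~\cite{MTZ}, which in our notation read
\begin{equation}\label{MTZ}
M=\frac{(1+v^2)\tilde M-2v^2c\tilde q^2}{w},\qquad
J=\frac{2lv(\tilde M-c\tilde q^2)}{w},\qquad q=\frac{\tilde q}{\sqrt w}.
\end{equation}
They are read from the constant terms of the fields at infinity, to which the integral in Eq.~(\ref{m}) does not contribute. Hence they apply to all the theories (\ref{u}).

The horizon $\rho_+$ has $r=\rho_+/\sqrt w$ and angular velocity $\Omega=v/l$, and its generator is $\sqrt w\,\partial_{\tilde t}$. Also, Eq.~(\ref{m}) gives $\tilde M=m(r\sqrt w,q\sqrt w)=w\,[m(r,q)-k\ln w]$. Therefore, with $m=m(r,q)$,
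\begin{equation}\label{exact}
\theta=w\tau,\qquad J=2lv\,[m-k(1+\ln w)],\qquad M-\Omega J=w\,(m-k\ln w).
\end{equation}
As a check, the derivatives of the last expression with respect to $r$ and $v$ are $4\pi T_H$ and $-J/l$, as the first law requires.

We call a family of states with fixed $J$, $Q$ and $P$ an isobar. For both geometries $dM=2\theta\,dr$ along an isobar. For $v\neq0$, the isobars of the exact solution are
\begin{equation}\label{isobar}
m(r)=k(1+\ln w)\pm\frac{J}{2l\sqrt{1-w}} .
\end{equation}
Since $m'=2\tau>0$, $w$ is a regular parameter on them. The upper sign gives the co-rotating black holes, $J\Omega>0$. The lower sign gives counter-rotating ones, which require $m<k$. In Maxwell theory the smallest value of $m-k$ is $-2q^2\ln q$, reached at $r=ql$. So these exist only if $q>1$ and $J<4lq^2\ln q$.

Let $T$ be the temperature, corrected or not. We call a state with $0<T<\infty$ a \emph{critical point} if
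\begin{equation}\label{crit}
T_x=T_{xx}=0,
\end{equation}
where $x$ is any regular parameter on its isobar. The usual conditions $(\partial P/\partial V)_T=(\partial^2P/\partial V^2)_T=0$ imply Eq.~(\ref{crit}), whichever function of the state is used as the volume. To see this, differentiate $T(x(V),P(V))=\mathrm{const}$ twice. So excluding Eq.~(\ref{crit}) excludes $P$-$V$ criticality.

Conversely, suppose that the entropy $S$ has $S_x>0$, that $T=(\partial M/\partial S)_P$, and that at a critical point
\begin{equation}\label{vdw}
T_{xxx}>0,\qquad T_P\neq0,\qquad T_{xP}\neq0 .
\end{equation}
By Eq.~(\ref{crit}), these conditions are unchanged when $x$ is replaced by $S$. The thermodynamic volume $V=(\partial M/\partial P)_S$ obeys $V_S=T_P$. Solving the Taylor expansion of $T(S,P)$ for the pressure then gives
\begin{equation}\label{eos}
\delta P=\frac{\delta T}{T_P}-\frac{T_{SP}}{T_P^3}\,\delta T\,\delta V-\frac{T_{SSS}}{6T_P^4}\,\delta V^3+O(\delta T^2,\delta T\delta V^2,\delta V^4).
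\end{equation}
This is the Van der Waals form. By the equal area law it yields a line of first order transitions that ends at the critical point, with the exponents $1/2$, $1$ and $3$ for the volume jump, the compressibility and the critical isotherm \cite{KM}. We say that such a point is of \emph{Van der Waals type}.

We now consider the exact solution with an entropy $S=4\pi\sigma(r)$ that depends only on the horizon size. The classical case is $\sigma=r$. The first law gives $T=T_H/\sigma'$, or
\begin{equation}\label{B0}
B\equiv\frac{1}{2\pi T}=\frac{B_0}{w},\qquad B_0=\frac{g}{W},\qquad g=\frac{\sigma'}{r}.
\end{equation}
Put $Y=r^2$ and assume
\begin{equation}\label{g}
g>0,\qquad g_Y<0,\qquad g_{YY}\geq0,
\end{equation}
as is true for the classical $g=Y^{-1/2}$. With $D=q/r$, Eq.~(\ref{u}) gives
\begin{equation}
m_Y=W>0,\qquad W_Y=\frac{Du_D}{2Y}\geq0,\qquad W_{YY}=-\frac{3Du_D+D^2u_{DD}}{4Y^2}\leq0 .
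\end{equation}
Regarding $B_0$ as a function of $m$, we find
\begin{equation}
-\frac{dB_0}{dm}=\frac{-g_Y}{W^2}+\frac{gW_Y}{W^3}>0 .
\end{equation}
Each term on the right is a product of nonnegative, nonincreasing functions of $Y$. Hence $B_0$ is a decreasing convex function of $m$.

On the static branch $B=B_0$. On the co-rotating branch $m$ increases with $w$. In both cases $B'<0$, so the heat capacity $C=dM/dT$ is finite and positive. This step uses only the first two conditions in Eq.~(\ref{g}).

The remaining states are the counter-rotating ones and those with $J=0$ but $v\neq0$. Both are described by the lower sign in Eq.~(\ref{isobar}), and both need $k>0$, because $m>0$ when $k=0$. For them $m_{ww}<0$, so
\begin{equation}
wB_{ww}+2B_w=(wB)_{ww}=\frac{d^2B_0}{dm^2}\,m_w^2+\frac{dB_0}{dm}\,m_{ww}>0 .
\end{equation}
Thus $B_w$ and $B_{ww}$ cannot vanish together. Lastly, where the rotating $J=0$ branch crosses the static one, its regular parameter is $v$, and $B_{vv}=-2B_w>0$ at $v=0$. We have proved the following.

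\medskip
\noindent\textbf{Result 1.} \emph{For any electrodynamics obeying Eq.~(\ref{u}) and any entropy obeying Eq.~(\ref{g}), including the classical one, the exact black hole has no critical point at any $J$, $Q$ and $P$. The static and co-rotating black holes have positive heat capacity.}

\section{Higher order quantum corrected temperature and criticality}

In this section, we use the corrected entropy \cite{DMB,More,POS}
\begin{equation}\label{Sc}
S_c=S_0-\frac{\alpha}{2}\ln(S_0T_H^2)+\frac{\beta}{S_0}=4\pi\,[\sigma(r)-a\ln\theta]+\mathrm{const},
\end{equation}
where
\begin{equation}\label{sigma}
\sigma=r-\frac a2\ln r+\frac br,\qquad a=\frac{\alpha}{4\pi},\qquad b=\frac{\beta}{16\pi^2}.
\end{equation}
The first law defines the temperature by $1/T=(\partial S_c/\partial M)_{J,Q,P}$. This is also the definition of the tunneling temperature $T_{QGC}$ in Ref.~\cite{POS}. With derivatives taken along the isobar, it gives
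\begin{equation}\label{B}
B=\frac{1}{2\pi T}=\frac{N}{\theta},\qquad N=\sigma'-a\lambda,\qquad \lambda=\frac{\theta'}{\theta}.
\end{equation}
Note that $S_c'=4\pi N$ is positive wherever $T$ is.

\subsection{The AO black hole}

Let $a,b\geq0$. If both vanish, then $B=1/\theta$ and $B'<0$. Otherwise $\sigma''=a/(2r^2)+2b/r^3>0$. We write
\begin{equation}
B'=-\frac{\lambda}{\theta}\,\mathcal G,\qquad
\mathcal G=\sigma'-\frac{\sigma''}{\lambda}+a\Big(\ln\frac{\theta'}{\theta^2}\Big)'.
\end{equation}
Using $\lambda'+\lambda^2=\theta''/\theta$, we obtain
\begin{equation}\label{Gp}
\mathcal G'=\frac1\lambda\Big(\sigma''\frac{\theta''}{\theta'}-\sigma'''\Big)+a\Big(\ln\frac{\theta'}{\theta^2}\Big)''.
\end{equation}
From Eq.~(\ref{AO}),
\begin{equation}
r\theta'-\theta=\frac{2q^2}{r}+\frac{J^2}{r^3}\geq0,\qquad
r\theta''+3\theta'=\frac{3\theta}{r}+\frac{4q^2}{r^2}>0,
\end{equation}
so that $\lambda\geq1/r$ and $\theta''/\theta'>-3/r$. Since $3\sigma''/r+\sigma'''=a/(2r^3)$, the first term of Eq.~(\ref{Gp}) is larger than $-a/(2r^2)$.

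For the second term we use the geometric series
\begin{equation}
\frac1\theta=\frac{l^2}{r}\sum_{j=0}^\infty\Big(\frac{q^2l^2}{r^2}+\frac{J^2l^2}{4r^4}\Big)^j,
\end{equation}
which converges wherever $\theta>0$. It shows that $\theta'/\theta^2=-(1/\theta)'$ equals $r^{-2}$ times a power series in $1/r$ with nonnegative coefficients. Such a series is a sum of log-convex functions, and so is log-convex. Hence $[\ln(\theta'/\theta^2)]''\geq2/r^2$, and
\begin{equation}
\mathcal G'>\frac{3a}{2r^2}\geq0 .
\end{equation}
Therefore $B'$ has at most one zero, and that zero is simple.

\medskip
\noindent\textbf{Result 2.} \emph{For all $\alpha,\beta\geq0$ and all $J$, $Q$ and $P$, the AO black hole has no critical point.}

\subsection{The exact black hole with $\alpha\leq0$ and $\beta\leq0$}

From now on we consider the co-rotating branch of the exact solution. Differentiating Eq.~(\ref{isobar}) gives $w\,dr/dw=A+X>0$, and so
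\begin{equation}\label{lambda}
\lambda=\frac{\tau'}{\tau}+\frac{1}{A+X},\qquad A=\frac{k}{2\tau},\qquad X=\frac{wJ}{8l\tau(1-w)^{3/2}} .
\end{equation}
For $a,b\leq0$, Eq.~(\ref{B}) becomes
\begin{equation}
B=\frac1w\left[\frac{\sigma'}{\tau}+|a|\frac{\tau'}{\tau^2}+|a|\Big(\frac k2+\frac{wJ}{8l(1-w)^{3/2}}\Big)^{-1}\right].
\end{equation}
Here $\sigma'=1+|a|/(2r)+|b|/r^2$ is positive and nonincreasing. Moreover $w'>0$, $\tau'=W+Du_D>0$ and $\tau''=-D^2u_{DD}/r\leq0$. The square bracket is thus positive and nonincreasing, and $B'<0$. So the heat capacity is positive and there is no critical point, in any of the theories (\ref{u}).

\subsection{The exact black hole with $\alpha>0$}

We now specialize to Maxwell theory, where $k=q^2$ and $\tau=r/l^2-q^2/r$. Let $a>0$ and let $b$ be arbitrary. In Eq.~(\ref{lambda}) the term $A$ decreases with $r$ and competes with $X$. We shall find a critical point where $A$ is close to $a$ and $X$ is small.

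We measure lengths in units of $a$. Fix any $l_0>0$, and for small $\epsilon>0$ choose the charges
\begin{equation}\label{charges}
q^2=\frac{2}{\epsilon^2l_0^2},\qquad J=\frac{2(1-2\eta)}{\epsilon^4l_0},\qquad
\eta=\epsilon^2\Big(1+\ln\frac{4}{\epsilon l_0^2}\Big).
\end{equation}
At these fixed charges we describe the states by
\begin{equation}
w=4\epsilon^3\xi,\qquad \frac{l}{l_0}=y=1+\epsilon^2p,\qquad \epsilon^2r=z=1+\epsilon^2s .
\end{equation}
Thus $p$ labels the isobar and $\xi>0$ runs along it. Both are kept in a fixed compact set. Multiplied by $\epsilon^4l^2$, Eq.~(\ref{isobar}) reads exactly
\begin{equation}
z^2-2y^2\Big(\eta+\epsilon^2\ln\frac{\xi z^2}{y^2}\Big)=\frac{y\,(1-2\eta)}{\sqrt{1-4\epsilon^3\xi}} .
\end{equation}
Treat $\epsilon$ and $\eta$ for the moment as independent. The difference of the two sides, divided by $2\epsilon^2$, is analytic, and at $\epsilon=\eta=0$ it equals $s-\ln\xi-p/2$. By the implicit function theorem, $s$ is analytic in $(\xi,p,\epsilon,\eta)$. With $\eta$ as in Eq.~(\ref{charges}),
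\begin{equation}\label{s}
s=\ln\xi+\frac p2+O(\epsilon).
\end{equation}

Next, $\tau=z\,(1-2\epsilon^2y^2/z^2)/(\epsilon^2l_0^2y^2)$. The quantities in Eqs.~(\ref{B}) and (\ref{lambda}) are therefore
\begin{align}
A&=1+\epsilon^2(2p-s+2)+O(\epsilon^4), & X&=\epsilon\xi\,[1-2\eta+O(\epsilon^2)],\nonumber\\
\sigma'-\frac{\tau'}{\tau}&=1-\frac32\epsilon^2+O(\epsilon^4), & \theta&=\frac{4\epsilon\xi}{l_0^2}\,[1+O(\epsilon^2)].
\end{align}
The coefficient $b$ enters only at the order $\epsilon^4$. Expanding $1/(A+X)$ and using Eq.~(\ref{s}), we get
\begin{equation}\label{N}
N=\epsilon\xi+\epsilon^2(\Delta-\ln\xi-\xi^2)+O(\epsilon^3\ln\epsilon),\qquad \Delta=\frac{1+3p}{2},
\end{equation}
which yields
\begin{equation}\label{F}
T=\frac{2}{\pi l_0^2}\,(1+\epsilon\mathcal F),\qquad
\mathcal F=\xi+\frac{\ln\xi-\Delta}{\xi}+O(\epsilon\ln\epsilon).
\end{equation}
The remainder may be differentiated. Indeed, $N/\epsilon$ and $\theta/\epsilon$ are analytic in $(\xi,p,\epsilon,\eta)$, and $T=2/(\pi l_0^2)$ at $\epsilon=\eta=0$. Hence $\mathcal F$ is analytic in $\xi$, $p$ and the two small parameters $\epsilon$ and $\eta/\epsilon$.

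When these two parameters vanish,
\begin{equation}\label{Fx}
\mathcal F_\xi=\frac{\xi^2-\ln\xi+1+\Delta}{\xi^2}.
\end{equation}
This has a double zero at
\begin{equation}
\xi_c=\frac{1}{\sqrt2},\qquad \Delta_c=-\frac{3+\ln2}{2},
\end{equation}
where
\begin{equation}\label{nondeg}
\mathcal F_{\xi\xi\xi}=8,\qquad \mathcal F_\Delta=-\sqrt2,\qquad \mathcal F_{\xi\Delta}=2 .
\end{equation}
The Jacobian of $(\mathcal F_\xi,\mathcal F_{\xi\xi})$ with respect to $(\xi,\Delta)$ is $-16$ at this point. By the implicit function theorem, the full equations $\mathcal F_\xi=\mathcal F_{\xi\xi}=0$ have a nearby solution for every small enough $\epsilon$. By Eq.~(\ref{nondeg}) and continuity, it satisfies Eq.~(\ref{vdw}), so it is of Van der Waals type.

From Eq.~(\ref{charges}) we have $2J/q^4=l_0^3(1-2\eta)$. Restoring the units, the critical values are\footnote{If an independent scale replaces $l$ in the logarithm of Eq.~(\ref{m}), as in Refs.~\cite{Hale,Hull}, then $m$ shifts by a constant on each isobar. This affects none of the proofs that critical points are absent. After a redefinition of $\eta$ it also leaves Eqs.~(\ref{s})--(\ref{values}) unchanged.}
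\begin{equation}\label{values}
l_c\simeq\Big(\frac{2\alpha^2J}{\pi^4Q^4}\Big)^{1/3},\qquad
r_c\simeq\sqrt{\frac{Jl_c}{2}},\qquad
P_c=\frac{1}{\pi l_c^2},\qquad
T_c\simeq\frac{\alpha}{2\pi^2l_c^2}.
\end{equation}
The relative errors are $O(\epsilon)$ as $\epsilon\to0$ at fixed $l_0$, and $\epsilon^2\simeq\alpha/S_0$. So the critical black hole can be arbitrarily large, and its pressure can be arbitrarily close to any given value.

The function (\ref{Fx}) has two zeros for $\Delta<\Delta_c$ and none for $\Delta>\Delta_c$. The two phases therefore coexist for $P>P_c$ and $T>T_c$. This is the reverse Van der Waals behavior known from Lovelock gravity \cite{FKMS}.

\subsection{The exact black hole with $\alpha\leq0$ and $\beta>0$}\label{small}

We stay in Maxwell theory. For later use, we let $\sigma$ in Eq.~(\ref{Sc}) be any smooth function. We assume that $a\leq0$ and that
\begin{equation}\label{H}
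H=\frac{\sigma'}{r}-\frac{a}{r^2}\quad\text{has a point where}\quad H>0,\quad H'=0,\quad H''<0 .
\end{equation}
For the function (\ref{sigma}) with $b>0$, we have $r^4H'=3b+3ar-r^2$. This has one simple positive zero, beyond which $H$ decreases to zero. So Eq.~(\ref{H}) holds.

The static black hole has $B=B_s\equiv(\sigma'-a\tau'/\tau)/\tau$. The function $B_s/l^2$ depends on $q$ and $l$ only through $r_e^2=q^2l^2$, and it reduces to $H$ at $r_e=0$. For small $r_e$, therefore, $B_s$ has a nondegenerate local maximum $B_{\max}>0$ at a radius $r_1(r_e)$. At fixed $q$ we have $dr_1/d\ln l=O(r_e^2)$ and $d\ln B_{\max}/d\ln l=2+O(r_e^2)$.

We fix such a small $r_e>0$ and define $l_0$ and $q$ by
\begin{equation}
r_1^2=r_e^2\Big(1+2\ln\frac{r_1}{l_0}\Big),\qquad q=\frac{r_e}{l_0}.
\end{equation}
At this charge, $m-k$ vanishes at $r=r_1l/l_0$ for every $l$. Let $n=2$ if $a=0$ and $n=3$ if $a<0$, and put
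\begin{equation}
J=\epsilon^{1+n/2},\qquad l=l_0(1+\epsilon p),\qquad r=r_1(1+\epsilon p)+\epsilon x,\qquad x>0 .
\end{equation}
Then $m-k=2\tau_1\epsilon x+O(\epsilon^2)$, where $\tau_1>0$ is the value of $\tau$ at $\epsilon=0$. We solve the second of Eqs.~(\ref{exact}) for $v/\epsilon^{n/2}$ by the implicit function theorem, and find
\begin{equation}
v^2=\frac{\epsilon^n}{(4l_0\tau_1x)^2}\,[1+O(\epsilon)].
\end{equation}
Here and below the remainders are smooth in $(x,p,\epsilon)$. Inserting this in the exact relation $B=w^{-1}[B_s+|a|(\ln w)'/\tau]$ gives
\begin{equation}
B=B_{\max}(l)+\epsilon^2\Big[-\frac{c_1}{2}(x-x_1)^2+\frac{c_2}{x^n}+O(\epsilon)\Big],\qquad
x_1=-\Big(r_1-\frac{dr_1}{d\ln l}\Big)p .
\end{equation}
The constants are positive: $c_1=-B_s''(r_1)$, while $(4l_0\tau_1)^2c_2$ equals $B_{\max}(l_0)$ for $a=0$ and $2|a|/\tau_1$ for $a<0$.

At $\epsilon=0$, the first two $x$ derivatives of the bracket vanish for
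\begin{equation}
x^{n+2}=\frac{n(n+1)c_2}{c_1},\qquad x_1=\frac{n+2}{n+1}\,x .
\end{equation}
There its third derivative is negative, and its mixed derivative in $x$ and $x_1$ is $c_1\neq0$. As before, the solution persists for small $\epsilon$. Since $dB_{\max}/dl\neq0$, all the conditions (\ref{vdw}) hold. This completes the last of the three cases.

\medskip
\noindent\textbf{Result 3.} \emph{With the entropy (\ref{Sc}), the co-rotating Einstein-Maxwell black hole has a critical point for some $J$, $Q$ and $P$ if and only if $\alpha>0$ or $\beta>0$. In that case it has critical points of Van der Waals type. For $\alpha>0$ they include the family (\ref{values}) of arbitrarily large black holes.}
\medskip

The AO metric agrees with the exact solution for neutral and for static black holes. By Result 2, for $\alpha,\beta\geq0$ the transition therefore needs both charge and rotation.

\section{GUP corrections}

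In this section, we apply the above results to the GUP
\begin{equation}
\Delta x\,\Delta p\geq1-\gamma l_p\Delta p+\gamma^2l_p^2(\Delta p)^2,\qquad \Delta x=2r,
\end{equation}
where $\gamma>0$ and $l_p$ is the Planck length. Following Ref.~\cite{Anacleto}, two corrected temperatures were given in Ref.~\cite{POS}, a second order one and a resummed one. Both have the form $T=T_H/\sigma'(r)$, which defines the entropy $4\pi\sigma$ through the first law. They already differ at first order in $\gamma$, so we treat them separately.

The second order temperature has $\sigma'=1-\zeta+2\zeta^2$, with $\zeta=\gamma/(4r)$ and $l_p=1$. Then
\begin{equation}
g=\frac{1-\zeta+2\zeta^2}{r},\qquad
g_Y=-\frac{1-2\zeta+6\zeta^2}{2r^3},\qquad
g_{YY}=\frac{3-8\zeta+30\zeta^2}{4r^5}.
\end{equation}
The three quadratic polynomials have negative discriminants. Hence Eq.~(\ref{g}) holds for every $\gamma$, and Result 1 applies.

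The resummed temperature is defined for $r\geq r_{\min}=\gamma l_p/2$, and has
\begin{equation}
\sigma'=\frac12\left[1+\frac{r_{\min}}{r}+\sqrt{\Big(1+\frac{r_{\min}}{r}\Big)^2-\frac{4r_{\min}^2}{r^2}}\;\right].
\end{equation}
We put $r=r_{\min}(1-\chi+\chi^2)/\chi$ with $0<\chi\leq1$, so that $r$ decreases with $\chi$. This gives
\begin{equation}
\sigma'=\frac{1}{1-\chi+\chi^2},\qquad
r_{\min}\,g=\frac{\chi}{(1-\chi+\chi^2)^2},\qquad
r_{\min}\frac{dg}{d\chi}=\frac{1+\chi-3\chi^2}{(1-\chi+\chi^2)^3}.
\end{equation}
Thus $g$ has a nondegenerate maximum at $\chi=(1+\sqrt{13})/6$, that is, at
\begin{equation}
r_*=\frac{\sqrt{13}-2}{3}\,\gamma l_p\approx1.07\,r_{\min}.
\end{equation}
For $r>r_*$ the first two conditions of Eq.~(\ref{g}) hold, so the static and co-rotating black holes have $C>0$. For $r_{\min}<r<r_*$ the neutral static black hole has $B'=l^2g'>0$, and hence $C<0$. Finally, Eq.~(\ref{H}) holds with $a=0$ and $H=g$, so the construction of section \ref{small} applies.

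\medskip
\noindent\textbf{Result 4.} \emph{With the second order GUP temperature, the exact black hole has no critical point for any $\gamma$, $J$, $Q$ and $P$. With the resummed temperature, all static and co-rotating black holes with $r>r_*$ have positive heat capacity. This radius cannot be lowered, and in Maxwell theory there are Van der Waals critical points arbitrarily close to it.}

\section{Conclusion and discussion}

In this paper, we have studied the $P$-$V$ criticality of the charged rotating BTZ black hole analytically. The boost reduces the rotating thermodynamics to the static mass function, and a convexity argument then excludes critical points. This proves the expectation of Ref.~\cite{GKM} and extends the static theorem of Ref.~\cite{Hull} to the rotating black holes of the theories (\ref{u}). With the higher order quantum corrections, the absence of criticality found graphically in Ref.~\cite{POS} holds for the AO metric for all $\alpha,\beta\geq0$. It fails for the exact Einstein-Maxwell solution as soon as either coefficient is positive.

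These statements have definite limits. First, Result 3 concerns the co-rotating branch, and we have not classified the counter-rotating states for $\alpha\neq0$ or $\beta>0$. Second, stability here means positive heat capacity at fixed $J$, $Q$ and $P$. We have not compared the free energy of the two coexisting phases with that of distant branches or other solutions.

Third, we have taken the corrected entropies as exact, and the critical points lie where the corrections are not small perturbations. Those of section \ref{small} have $l<r$, with $r$ set by the correction coefficients, so they are microscopic. For the large black holes (\ref{values}) the relative correction to the entropy is small, but Eq.~(\ref{N}) gives $T/T_H\simeq\sqrt{2S_0/\alpha}$. Their temperature is of order $G/l^2$. At this scale the one-loop entropy of the near-extremal neutral BTZ black hole contains $+\frac32\ln T$ \cite{GMT}, which corresponds to $\alpha<0$. Since the existence of criticality depends on this sign, it would be interesting to compute the one-loop partition function of the exact charged solution in the regime (\ref{charges}).

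\end{document}
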